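# Cyclotomic complexes and filtered Dieudonné modules: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaledin's theorem identifies cyclotomic complexes with twisted 2-periodic complexes of generalized filtered Dieudonné modules. We give a short proof, for unbounded complexes and all primes at once. The reduction theory of $A_\infty$-coalgebras and the vanishing theorems for Tate cohomology are replaced by a compactness argument that comes down to the Chinese remainder theorem. We also observe that the original definitions, read literally, lose the Frobenius on both sides. We therefore prove the theorem both as printed and in the intended form, where the Frobenius survives.

## 1. Introduction

### Statements

A *generalized filtered Dieudonné module* [K, Def. 5.2] is an abelian group $M$ with an exhaustive decreasing filtration $F^\bullet$ and, for each prime $p$, maps
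$$\varphi^p_i\colon F^iM\to\varprojlim_j M/p^jM,\qquad \varphi^p_i|_{F^{i+1}M}=p\,\varphi^p_{i+1}.$$
A *periodic complex* is a chain complex of these with an automorphism $u$ of degree $-2$ such that $uF^i=F^{i+1}$ and $\varphi^p_{i+1}u=u\varphi^p_i$. (The twist is normalized as in [K, (5.2)].) Inverting the maps that are quasi-isomorphisms on $\mathrm{gr}_F$ gives a triangulated category $\mathcal{FDM}^{per}$.

The category $\mathcal D\Lambda R(\mathbb Z)$ of cyclotomic complexes [K, Def. 3.1] is defined using $A_\infty$-comodules. We recall it in §5.

**Theorem 1** ([K, Thm. 5.4]). *There is a natural triangulated equivalence $\mathcal{FDM}^{per}\simeq\mathcal D\Lambda R(\mathbb Z)$.*

We prove this in §5. The proof shows that both categories, as printed, are just the category of complexes with a circle action. On the left, the cause is that the completion is not derived. On the right, the coalgebra is contractible on maps of degree greater than one, and $A_\infty$-morphisms carry no finiteness condition. Proving only Theorem 1 would therefore miss the substance of Kaledin's result, which we state next.

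Define $\mathcal{FDM}^{per}_b$ in the same way, using the periodic complexes whose terms have bounded $p$-primary torsion for each $p$. This allows all torsion-free groups and all finitely generated $\mathbb Z_p$-modules. It ensures that the completion is the derived one.

Kaledin's comodules are meant to describe Mackey functors for the circle that are identified with their own geometric fixed points [K, §2.3, §4.4]. Barwick and Glasman [BG] made this the definition. Their cyclotomic complexes form the homotopy fixed points $\mathcal M^{h\mathbb N^\times}$ of an $\infty$-category $\mathcal M$ of Mackey functors, recalled in §4.

**Theorem 2.** *There is a natural triangulated equivalence $\mathcal{FDM}^{per}_b\simeq\mathrm{Ho}(\mathcal M^{h\mathbb N^\times})$.*

In both theorems, $\mathrm{gr}^0_FM$ corresponds to the underlying complex of the cyclotomic complex. Complexes need not be bounded or of finite type.

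### Earlier work and what is new

The only published proof I know is Kaledin's. It replaces the coalgebra by successively smaller ones [K, §3], using the generalized Tate cohomology of [K′, §7]. It then compares explicit resolutions of cyclic modules under subdivision [K, §5].

Later work suggests another route. Nikolaus and Scholze [NS] describe bounded below cyclotomic spectra by maps $X\to X^{tC_p}$, using the Tate orbit lemma. Ayala, Mazel-Gee and Rozenblyum describe all cyclotomic spectra as a lax limit [AMR1]. They also describe $\mathbb Z$-linear Mackey functors for $C_{p^n}$, using stratification theory and Tate vanishing [AMR2]. Proposition 7 below is the circle analogue of that result. These approaches encode the gluing data for all subgroups and then show that most of it is redundant.

The present proof is new in three respects.

1. It never constructs the higher gluing data. We record one map for each prime and check the resulting functor on generators. This works because of Lemma 4, a short application of the Chinese remainder theorem.
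2. Compatibility with the $\mathbb N^\times$-action follows from a universal property, so there are no coherences to check.
3. Strict Dieudonné complexes are obtained by lifting one chain homotopy.

No theorem or lemma of [K], [K′], [AMR1] or [AMR2] is used, nor is the Tate orbit lemma. I have not seen the degeneration in §5 recorded elsewhere.

Several ingredients are known, and we reprove them. Lemma 3 is Koszul duality (compare [DG] and [K, Lemma 5.10]). Lemma 4 is a $\mathbb Z$-linear relative of [NS, Lemma II.4.1], and the category $\mathcal L$ below is modelled on [NS]. Lemma 6 is isotropy separation [LMS]. Proposition 5 uses the approximation method of Waldhausen and Cisinski [Ci].

### Conventions

We use the standard formalism of stable $\infty$-categories and DG modules. We write $\mathcal D$ for the derived $\infty$-category of abelian groups, $\mathbb Z[K]$ for the chains on a space $K$, and $N/x$ for the cone of $x$ acting on $N$.

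Given exact functors $F,G\colon\mathcal A\to\mathcal B$, the pairs $(X,\varphi_X\colon FX\to GX)$ form a stable $\infty$-category. Its mapping spectra are
$$\mathrm{fib}\big(\hom(X,Y)\to\hom(FX,GY)\big),\qquad f\mapsto G(f)\varphi_X-\varphi_YF(f).\tag{1}$$
If $F$ preserves colimits, colimits of pairs are computed on $X$. These are formal properties of the defining pullback [NS, Prop. II.1.5].

## 2. Circle actions

Let $\mathbb T$ be the circle and $\mathcal C=\mathrm{Fun}(B\mathbb T,\mathcal D)$. The object $\mathbb Z[\mathbb T/C_r]$ corepresents $X\mapsto X^{hC_r}$, and $\mathbb Z[\mathbb T]$ is a compact generator. We identify $\mathbb T/C_r$ with $\mathbb T$, so that $X^{hC_r}$ lies in $\mathcal C$ again.

Let $A=\mathbb Z[u]$, with $u$ of degree $-2$. This is a free associative algebra, so the Euler class gives an equivalence $A\simeq C^*(B\mathbb T)=\mathrm{End}_{\mathcal C}(\mathbb Z)$. The $r$-th power map of $\mathbb T$ induces $\delta_r\colon A\to A$, $u\mapsto ru$. The homotopies implicit here are unique up to homotopy, since $H^1(B\mathbb T)=0$. We write $\delta_r^*$ for restriction of scalars.

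Call $N\in\mathcal D(A)$ *complete* if $\hom(K,N)=0$ whenever $K/u=0$.

**Lemma 3.** *The functor $\Gamma X=X^{h\mathbb T}$ is an equivalence from $\mathcal C$ onto the complete $A$-modules. The underlying complex of $X$ is $\Gamma X/u$, and $\Gamma(X^{hC_r})=\delta_r^*\Gamma X$. Every module $N$ has a map $N\to\widehat N$ to a complete module that is an equivalence modulo $u$.*

*Proof.* Mapping the Gysin cofibre sequence
$$\mathbb Z[\mathbb T]\to\mathbb Z\xrightarrow{\,u\,}\mathbb Z[2]$$
into $X$ gives $\Gamma X/u\simeq X$. So $\Gamma$ is conservative, and it preserves colimits modulo $u$.

Its left adjoint is $-\otimes_A\mathbb Z$. The unit $N\to\widehat N:=\Gamma(N\otimes_A\mathbb Z)$ is an equivalence for $N=A$, hence an equivalence modulo $u$ for all $N$. In particular $K/u=0$ implies $K\otimes_A\mathbb Z=0$, so every $\Gamma X$ is complete.

If $N$ is complete, the fibre of the unit is complete and zero modulo $u$, hence zero. A conservative right adjoint with invertible unit is an equivalence. The formula for $\Gamma(X^{hC_r})$ is transitivity of homotopy fixed points. ∎

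Using derived $p$-completion, put
$$G_pN=\delta_p^*\big(N[1/u]^\wedge_p\big).$$
This module is complete. Indeed, it is a limit of finite extensions of $\delta_p^*(N[1/u]/p)$, and $A$ acts on the latter through $A/u$.

By Lemma 3 we may define $t_p\colon\mathcal C\to\mathcal C$ by $\Gamma t_pX=G_p\Gamma X$. The map $N\to N[1/u]^\wedge_p$ gives a natural map
$$c_p\colon X^{hC_p}\to t_pX.$$
(In fact $t_pX=X^{tC_p}$, but we do not need this.) Since $\Gamma\mathbb Z[\mathbb T]$ is the fibre of $u\colon A\to A[2]$, we have $t_p\mathbb Z[\mathbb T]=0$. Hence $t_p$ vanishes on compact objects.

**Lemma 4.** *For every $r\geq1$, the functor $R_r\colon\mathcal C\to\mathcal D$,*
$$R_r(X)=\mathrm{fib}\Big(X^{hC_r}\xrightarrow{(c_p)}\prod_{p\mid r}(t_pX)^{hC_{r/p}}\Big),$$
*preserves colimits.*

*Proof.* Put $N=\Gamma X$. By Lemma 3, the displayed map is
$$N/ru\longrightarrow\prod_{p\mid r}N[1/u]^\wedge_p/ru.$$
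Since $u$ is invertible on $N[1/u]$, the Chinese remainder theorem identifies the target with $N[1/u]/ru$. So $R_r(X)=K/ru$, where $K=\mathrm{fib}(N\to N[1/u])$.

Now $K$ is the colimit over $k$ of the fibres of $u^k$ on $N$. Each of these fibres is a finite extension of shifts of $N/u=X$, naturally in $X$. Hence $K$ preserves colimits as a functor of $X$. ∎

Let $\mathcal L$ be the $\infty$-category of objects $X\in\mathcal C$ equipped with a map $X\to t_pX$ for every prime $p$. We will identify both sides of Theorem 2 with $\mathrm{Ho}\,\mathcal L$.

## 3. The Dieudonné side

For a periodic complex $M$, put $N=F^0M$. This is a DG $A$-module on which $u$ is injective. We have $M=N[1/u]$ and $F^iM=u^iN$. The maps $\varphi_i^p$ are determined by $\varphi^p_i(u^ix)=u^i\varphi^p_0(x)$, and the relation between them says exactly that $\varphi_0^p(ux)=pu\,\varphi^p_0(x)$.

So a periodic complex is the same as a DG $A$-module $N$ with injective $u$, together with a map of DG modules
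$$\varphi\colon N\to G^0N:=\prod_p\delta_p^*\varprojlim_j M/p^jM,\qquad M=N[1/u].\tag{2}$$
The morphisms to be inverted are the quasi-isomorphisms modulo $u$.

**Proposition 5.** $\mathcal{FDM}^{per}_b\simeq\mathrm{Ho}\,\mathcal L$.

*Proof.* Put $G=\prod_pG_p$. Let $\mathcal L'$ be the $\infty$-category of pairs $(N,\,N\to GN)$ with $N\in\mathcal D(A)$. By Lemma 3, $\mathcal L$ is its full subcategory where $N$ is complete.

Let $\mathcal K$ be the chain homotopy category of periodic complexes with bounded $p$-primary torsion for each $p$. For these, the inverse systems $\ker(p^j\colon M\to M)$ are pro-zero, so $G^0N$ represents $GN$. We obtain an exact functor $F\colon\mathcal K\to\mathrm{Ho}\,\mathcal L'$.

*Step 1. Every map $y\to Fx$ is isomorphic, over $Fx$, to the image of a map $x'\to x$.*

Write $x=(N,\varphi)$. Represent the underlying map of modules by a surjection $q\colon P\to N$ with $P$ semi-free. The remaining data are a chain map $\psi\colon P\to G^0P$ and a homotopy $s\colon P\to G^0N$ with
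$$G^0(q)\psi-\varphi q=ds.$$
Completion preserves surjections, so $G^0(q)$ is surjective. Since $P$ is free as a graded module, $s$ lifts to $\tilde s\colon P\to G^0P$. Take $x'=(P,\psi-d\tilde s)$. Then $q\colon x'\to x$ is a strict morphism, and $\tilde s$ gives the required isomorphism.

*Step 2. The functor $\mathcal K/\ker F\to\mathrm{Ho}\,\mathcal L'$ is an equivalence.*

Step 1 with $x=0$ gives essential surjectivity. Given $g\colon Fa\to Fb$, apply Step 1 to $(1,g)\colon Fa\to F(a\oplus b)$. This produces a roof $a\leftarrow x'\to b$ representing $g$, so the functor is full.

Suppose $f\colon a\to b$ in the quotient has $Ff=0$, and let $i$ be the map from its fibre to $a$. Then $Fi$ has a section. By fullness there is $j$ with $F(ij)=1$. The cone of $ij$ is killed by $F$, so $ij$ is invertible. Since $fij=0$, we get $f=0$.

*Step 3. Inverting the quasi-isomorphisms modulo $u$.*

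By Step 2, $\mathcal{FDM}^{per}_b$ is the quotient of $\mathrm{Ho}\,\mathcal L'$ by the pairs with $N/u=0$. By (1), such pairs have no nonzero maps to objects of $\mathcal L$.

For any pair $(N,\varphi)$, the composite $N\to GN\to G\widehat N$ extends over $\widehat N$, because $G\widehat N$ is complete. This gives a map from $(N,\varphi)$ to an object of $\mathcal L$ whose fibre is zero modulo $u$. We thus have a semiorthogonal decomposition, and the quotient is $\mathrm{Ho}\,\mathcal L$. ∎

## 4. The cyclotomic side

### Mackey functors

We recall the definition of [BG]. Let $\mathcal O$ be the topological category of the $\mathbb T$-orbits $\mathbb T/C_n$, and write $n$ for $\mathbb T/C_n$. Thus $\mathcal O(e,n)$ is $\mathbb T/C_n$ if $e\mid n$, and is empty otherwise. Let $\mathcal F$ consist of the finite disjoint unions of these orbits. Its maps are finite coverings, so ordinary fibre products are homotopy pullbacks, and we can form $\mathrm{Span}(\mathcal F)$.

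Let $\mathcal M$ be the $\infty$-category of functors $\mathrm{Span}(\mathcal F)^{op}\to\mathcal D$ taking disjoint unions to direct sums. Limits and colimits are computed objectwise. The value $M(n)$ is covariant in $n\in\mathcal O$ by transfer and contravariant by restriction. In particular it is an object of $\mathcal C$, and there are transitive maps
$$\mathrm{res}\colon M(nr)\to M(n)^{hC_r}.$$

The multiplicative monoid $\mathbb N^\times$ acts on $\mathcal F$ by $S\mapsto S^{C_m}$, preserving sums and fibre products. It therefore acts on $\mathcal M$ by the functors
$$(\iota_mM)(S)=M(S^{C_m}),\qquad\text{so that}\quad(\iota_mM)(n)=M(n/m).$$
Here and below, a term with a non-integral index is zero. The left adjoints $\Phi^m$ of the $\iota_m$ are the *geometric fixed point* functors. They also form an action, and $\mathcal M^{h\mathbb N^\times}$ denotes its homotopy fixed points.

Put $UM=M(1)\in\mathcal C$ and $U_m=U\Phi^m$. Let $B_n\in\mathcal M$ corepresent $M\mapsto M(n)$. The $B_n$ are compact generators, and $\Phi^mB_n=B_{n/m}$ by adjunction.

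The space of spans between two orbits is the free commutative monoid on the spans with connected apex. Linearizing this monoid gives
$$B_n(k)=\bigoplus_e\mathbb Z\Big[\big(\mathcal O(e,k)\times\mathcal O(e,n)\big)_{h\mathrm{Aut}(e)}\Big],\tag{3}$$
covariantly in $k,n\in\mathcal O$. In particular $UB_n=\mathbb Z[\mathbb T/C_n]$.

**Lemma 6.** *There are natural cofibre sequences*
$$\mathop{\mathrm{colim}}_{d\to k,\ m\nmid d}M(d)\to M(k)\to(\iota_m\Phi^mM)(k),\tag{4}$$
$$\mathop{\mathrm{colim}}_{d\to n,\ m\nmid d}B_d\to B_n\to\iota_mB_{n/m},\tag{5}$$
*where the colimits run over full subcategories of $\mathcal O_{/k}$ and $\mathcal O_{/n}$.*

*Proof.* Objects in the image of $\iota_m$ vanish at every $d$ with $m\nmid d$, so both composites are canonically null. All terms of (4) preserve colimits in $M$, so we may take $M=B_n$. We check (5) after evaluating at $k$.

If $m\nmid e$, then $\mathrm{colim}_{d\to k,\,m\nmid d}\,\mathcal O(e,d)=\mathcal O(e,k)$, because a presheaf is the colimit of the representables over it. If $m\mid e$, this colimit is empty. The same holds with $n$ in place of $k$.

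So in both sequences the first map is the inclusion of the summands of (3) with $m\nmid e$. The second map applies $(-)^{C_m}$ to spans. It identifies the sum of the remaining summands with $B_{n/m}(k/m)$. ∎

Put $E_m=\iota_mB_1$. The lemma has three consequences.

**(a)** *The counit $\Phi^m\iota_m\to\mathrm{id}$ is an equivalence.* By (4), the unit is invertible on the image of $\iota_m$, and $\iota_m$ is conservative.

**(b)** *The $E_m$ generate $\mathcal M$ under shifts and colimits.* By (5) with $n=m$ and induction on $m$, they generate every $B_m$.

**(c)** *We have $U_mE_m=\mathbb Z[\mathbb T]$, and $U_kE_m=0$ for $k\neq m$.* If $m\mid k$, then $U_kE_m=U\Phi^{k/m}B_1$ by (a). Otherwise $E_m$ vanishes at all divisors of $k$, and (4), with both indices equal to $k$, gives $U_kE_m=0$.

### The Frobenius maps

Taking $k=m=p$ in (4) gives a cofibre sequence $(UM)_{hC_p}\to M(p)\to U_pM$ in $\mathcal C$. We claim that the composite
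$$(UM)_{hC_p}\to M(p)\xrightarrow{\mathrm{res}}(UM)^{hC_p}\xrightarrow{c_p}t_pUM$$
is canonically null, naturally in $M$.

The left adjoint of $U$ sends $\mathbb Z[\mathbb T]$ to $B_1$, and $UB_1=\mathbb Z[\mathbb T]$. Since $U$ preserves colimits, this left adjoint is fully faithful. Hence precomposition with $U$ is fully faithful, and our composite comes from a transformation $(-)_{hC_p}\to t_p$ of functors on $\mathcal C$. The source is left Kan extended from compact objects, and the target vanishes on them. So the space of such transformations is contractible, proving the claim.

We obtain a natural map $\varphi_p$ and a commutative square
$$\begin{array}{ccc}
M(p)&\longrightarrow&U_pM\\
{\scriptstyle\mathrm{res}}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\varphi_p}\\
(UM)^{hC_p}&\xrightarrow{\ c_p\ }&t_pUM.
\end{array}\tag{6}$$

Let $\mathcal N$ be the $\infty$-category of families $(Y_n)_{n\geq1}$ in $\mathcal C$ equipped with maps $\varphi_{n,p}\colon Y_{np}\to t_pY_n$, one for each $n$ and each prime $p$. No compatibility between these maps is required. Colimits in $\mathcal N$ are computed on the $Y_n$. We get a colimit-preserving functor
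$$\Theta\colon\mathcal M\to\mathcal N,\qquad\Theta M=\big(U_nM,\ \varphi_p(\Phi^nM)\big).$$

**Proposition 7.** *The functor $\Theta$ is an equivalence.*

*Proof. Step 1. The spectrum $\hom(\Theta B_n,Y)$ has a finite filtration, natural in $Y$, with graded pieces $R_{n/d}(Y_d)$ for $d\mid n$.*

By (1), this spectrum is the fibre of the map
$$\prod_{d\mid n}\hom(UB_{n/d},Y_d)\longrightarrow\prod_{d\mid n}\ \prod_{p\mid(n/d)}\hom(UB_{n/dp},t_pY_d)$$
whose $(d,p)$ component is $t_p(f_d)\varphi_p-\varphi_{d,p}f_{dp}$. The map is triangular in $d$, so it suffices to identify its diagonal blocks. With $r=n/d$, such a block is
$$\hom(UB_r,Y_d)\to\prod_{p\mid r}\hom(UB_{r/p},t_pY_d),\qquad f\mapsto\big(t_p(f)\varphi_p\big)_p.$$

The object $UB_r=\mathbb Z[\mathbb T/C_r]$ corepresents $(-)^{hC_r}$. Its universal class is $\xi_r=\mathrm{res}(\mathrm{id}_r)$, where $\mathrm{id}_r\in B_r(r)$ is the identity span.

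Apply $(-)^{hC_{r/p}}$ to (6) with $M=B_r$, and follow the image of $\mathrm{id}_r$ in $B_r(p)^{hC_{r/p}}$ around the square. The top arrow comes from the unit $B_r\to\iota_pB_{r/p}$, which sends $\mathrm{id}_r$ to $\mathrm{id}_{r/p}$. We get
$$\varphi_p(\xi_{r/p})=c_p(\xi_r).$$
By Yoneda, the block is the map defining $R_r(Y_d)$.

*Step 2. The map $\hom(B_n,E_m)\to\hom(\Theta B_n,\Theta E_m)$ is an equivalence.*

Both sides vanish unless $n=mr$ for some $r$. In that case, (1), (a), (c) and $t_p\mathbb Z[\mathbb T]=0$ identify the map with
$$\mathrm{res}\colon B_1(r)=\mathbb Z[\mathbb T/C_r]\longrightarrow\mathbb Z[\mathbb T]^{hC_r}.$$

Its source and target map compatibly to $\mathbb Z[\mathbb T]$. The map from the source sends a span to the sum of its $r$ lifts, so it is the transfer of the covering $\mathbb T\to\mathbb T/C_r$. By Poincaré duality, $\mathbb Z[\mathbb T]\simeq C^*(\mathbb T)[1]$ in $\mathcal C$. So the map from the target is the pullback $C^*(\mathbb T/C_r)[1]\to C^*(\mathbb T)[1]$.

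All three complexes have homology $\mathbb Z$ in degrees $0$ and $1$, and none elsewhere. Both maps to $\mathbb Z[\mathbb T]$ are $\pm r$ on $H_0$ and $\pm1$ on $H_1$. Hence $\mathrm{res}$ is an isomorphism on homology.

*Step 3. Conclusion.*

By Step 1 and Lemma 4, $\Theta B_n$ is compact. So both sides of
$$\hom(B_n,M)\to\hom(\Theta B_n,\Theta M)$$
preserve colimits in $M$. By Step 2 and (b), this map is always an equivalence. Since the $B_n$ generate, $\Theta$ is fully faithful.

Suppose $Y\neq0$, and let $n$ be least with $Y_n\neq0$. Step 1 gives $\hom(\Theta B_n,Y)=R_1(Y_n)=Y_n\neq0$. Thus the right adjoint of $\Theta$ is conservative, and $\Theta$ is an equivalence. ∎

### Proof of Theorem 2

Forgetting an $\mathbb N^\times$-action on an $\infty$-category has a right adjoint. It sends $\mathcal B$ to $\prod_n\mathcal B$ with the shift action. By definition, $\mathcal N$ is the pullback of
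$$\prod_n\mathcal C\longrightarrow\prod_n\prod_p(\mathcal C\times\mathcal C)\longleftarrow\prod_n\prod_p\mathcal C^{\Delta^1}.$$
The right arrow takes source and target. The left arrow is the equivariant functor adjoint to $Y\mapsto(Y_p,t_pY_1)_p$.

Hence $\mathcal N$ carries an action with the following universal property. If $\mathbb N^\times$ acts on $\mathcal E$ by functors $\Psi^m$, then an equivariant functor $\mathcal E\to\mathcal N$ is the same as a functor $V\colon\mathcal E\to\mathcal C$ together with transformations $V\Psi^p\to t_pV$ for all $p$.

Applied to $U$ and the $\varphi_p$, this makes $\Theta$ equivariant. Applied to categories $\mathcal E$ with trivial action, it gives $\mathcal N^{h\mathbb N^\times}\simeq\mathcal L$. Propositions 7 and 5 now yield
$$\mathrm{Ho}(\mathcal M^{h\mathbb N^\times})\simeq\mathrm{Ho}\,\mathcal L\simeq\mathcal{FDM}^{per}_b.\qquad∎$$

## 5. The theorem as printed

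Theorem 1 follows from the next two propositions. From the preceding sections they use only Lemma 3 and the description (2).

**Proposition 8.** *Forgetting $\varphi$ gives an equivalence $\mathcal{FDM}^{per}\simeq\mathrm{Ho}\,\mathcal C$.*

*Proof.* The DG $A$-modules with injective $u$ include the semi-free ones. By Lemma 3, inverting the quasi-isomorphisms modulo $u$ between them gives $\mathrm{Ho}\,\mathcal C$.

Let $N$ be such a module. Let $P(N)$ be the direct sum of the contractible modules $Ae_x\oplus A\,de_x$ over all homogeneous $x\in N$. It surjects naturally onto $N$ by $e_x\mapsto x$. Let $QN$ be the pushout of $N\leftarrow P(N)\to P(N)\otimes\mathbb Q$. There is an exact sequence
$$0\to N\to QN\to P(N)\otimes\mathbb Q/\mathbb Z\to0.$$
The last term is acyclic and $u$ is injective on it. So $u$ is injective on $QN$, and $N\to QN$ is a quasi-isomorphism.

As a quotient of $P(N)\otimes\mathbb Q$, the module $QN$ is divisible. Thus $G^0QN=0$, and $(N,\varphi)\to(QN,0)$ is a morphism of periodic complexes for every $\varphi$. It is natural and is inverted in $\mathcal{FDM}^{per}$. Hence $N\mapsto(QN,0)$ is inverse to the forgetful functor after localization. ∎

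We now recall the definition of $\mathcal D\Lambda R(\mathbb Z)$ from [K, §§1.2, 1.3, 2.3, 3].

The objects of the category $\Lambda R$ are circles with a finite nonempty set of marked points. Its morphisms are classes of monotone maps of positive degree that preserve the marked points. A morphism is *horizontal* if it has degree one, and *vertical* if it is a covering of marked circles.

For $f\colon a\to b$, let $V_0(f)$ be a point. For $k\geq1$, let $V_k(f)$ be the groupoid of factorizations
$$a\to a_1\to\dots\to a_k\to b$$
of $f$ in which all arrows after the first are vertical and the last is not invertible. Omitting the $a_i$ makes the bar complexes of the $V_k(f)$ into a bicomplex, with total complex $\mathcal T(f)$. These complexes form an $A_\infty$-coalgebra graded by $\Lambda R$. On horizontal maps it is the trivial coalgebra $\mathbb Z$. We will not need its other operations.

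The coalgebra is pulled back along a functor $\widetilde{\Lambda R}\to\Lambda R$. The horizontal maps of $\widetilde{\Lambda R}$ form the category $\Lambda\times I$, where $\Lambda$ is the cyclic category and $I$ is the divisibility poset.

An $A_\infty$-comodule consists of complexes $E(c)$ for $c\in\widetilde{\Lambda R}$, with an operation for each chain $c_0\xrightarrow{f_1}\cdots\xrightarrow{f_k}c_k$, subject to the $A_\infty$ relations. The complex of morphisms from $E$ to $E'$ is, up to shifts of the factors,
$$\prod_{k\geq0}\ \prod_{c_0\to\cdots\to c_k}\mathrm{Hom}\big(E(c_k),\,E'(c_0)\otimes\mathcal T(f_1)\otimes\dots\otimes\mathcal T(f_k)\big).\tag{7}$$
Its differential is the internal differential plus terms that increase $k$.

We take products in (7), with no finiteness condition. This follows the Appendix of [K], which defines coalgebras as algebras in the opposite category and identifies comodules over the trivial coalgebra with arbitrary $A_\infty$-functors.

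Finally, one inverts the objectwise quasi-isomorphisms. The category $\mathcal D\Lambda R(\mathbb Z)$ consists of the comodules on which horizontal maps act by quasi-isomorphisms.

**Proposition 9.** *Restriction to horizontal maps gives an equivalence $\mathcal D\Lambda R(\mathbb Z)\simeq\mathrm{Ho}\,\mathcal C$.*

*Proof.* Let $f\colon a\to b$ have degree greater than one. It lifts to the $d$-fold cover of $b$ exactly when $d\mid\deg f$, and the deck group then acts simply transitively on the lifts. So $V_k(f)$ is equivalent to the set of chains $d_k\mid\dots\mid d_1\mid\deg f$ with $d_k>1$.

Therefore $\mathcal T(f)$ is quasi-isomorphic to the augmented chain complex of the poset of divisors $d>1$ of $\deg f$. This poset has a greatest element. So $\mathcal T(f)$ is an acyclic complex of free abelian groups, and hence is contractible.

Restriction to horizontal chains is surjective on the complexes (7). Its kernel is the product over the chains containing a non-horizontal map. The filtration of this kernel by $k$ is complete, and its graded pieces are products of contractible complexes. So the kernel is acyclic, and restriction is fully faithful on homotopy categories.

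Every comodule over the horizontal part extends to $\widetilde{\Lambda R}$, by setting all other operations equal to zero. The relations hold because a composite with a non-horizontal factor is non-horizontal. So restriction is an equivalence of homotopy categories. It preserves and detects quasi-isomorphisms.

Comodules over the horizontal part are $A_\infty$-functors from $(\Lambda\times I)^{op}$ to complexes. Those that invert all maps are the local systems of complexes on the classifying space $|\Lambda\times I|$. This space is $B\mathbb T$, since $I$ has an initial object and $|\Lambda|\simeq B\mathbb T$ by Connes' theorem [Co]. ∎

This proves Theorem 1.

To see that the Frobenius does survive in Theorem 2, take $N=A$ with $\varphi(1)=1$, and $N=A$ with $\varphi=0$. These become isomorphic in the printed category. They are not isomorphic in $\mathcal L$, because $1\neq0$ in $H_0(GA)=\prod_p\mathbb Z_p$.
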